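\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\p}{\partial}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Reconstruction of the B-Toda and DKP tau-functions\\
from their dispersionless limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every formal solution of the dispersionless B-Toda (large BKP)
hierarchy, in its rational or its elliptic version, is the limit of a
tau-function of the full hierarchy, and we construct all such tau-functions
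to all orders in $\hbar$. Under a non-degeneracy condition at one point, the
result extends to the large BKP and DKP hierarchies with any number of
components.
\end{abstract}

\tableofcontents

\section{Introduction}

The B-Toda hierarchy was defined in \cite{KZ22} by a constraint on the Lax
operators of the 2D Toda lattice. Its tau-function obeys a bilinear relation
\cite{PZ23} that was already known as the relation of the large, or charged,
BKP hierarchy \cite{JM83,KL98}. The part of this relation that involves only
even values of the discrete variable is the DKP hierarchy, also called the
Pfaff lattice. Both hierarchies have $N$-component versions.

To pass to zero dispersion, one divides the independent variables by a
parameter $\hbar$ and keeps the leading term $F^{(0)}$ of $\hbar^2\log\tau$
\cite{TT95}. For B-Toda this was done by Zabrodin \cite{Z24}. He found that
the elliptic curve of the dispersionless DKP hierarchy \cite{Takasaki07,AZ14}
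becomes rational, and that $F^{(0)}$ satisfies the dispersionless C-Toda
equations of \cite{TZ22}. Savchenko and Zabrodin \cite{SZ26} then showed that
besides this limit (version I) there is a second one, in which the curve stays
elliptic (version II). They treated any number of components and reduced the
dispersionless Hirota-Miwa equations to a single equation written in
hyperbolic or elliptic functions. The relation of version I to conformal maps
is developed in \cite{Z26}.

These results lead from a tau-function to its limit. They do not say which
solutions of the dispersionless equations are limits. Each correction to
$F^{(0)}$ must satisfy an overdetermined linear system whose source is built
from the previous corrections. An incompatibility at any order would be a
further condition on $F^{(0)}$. For the KP and Toda hierarchies the
corrections were constructed by Takasaki and Takebe from a Riemann-Hilbert
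problem \cite{TT09,TT11}, and for KP by Natanzon and Zabrodin from Cauchy-like
data \cite{NZ16}. For the large BKP and DKP hierarchies we know only of
special families, such as those coming from matrix integrals or from the Toda
chain \cite{Z26a}.

Here we show that no further conditions arise. For any $N$, every
non-degenerate solution of version I or II is the limit of a tau-function
whose expansion goes in powers of $\hbar^2$. All tau-functions with this limit
are given by one product formula with free parameters
(Theorem~\ref{main}). The same holds for the $N$-component DKP hierarchy
(Theorem~\ref{dkp}). For $N=1$ we remove the non-degeneracy condition and
solve the Cauchy problem to all orders in $\hbar$ for arbitrary smooth data
(Theorem~\ref{cauchy}). All expansions are formal, and we make no claim about
their convergence.

The proof starts from an exact tau-function whose logarithm is quadratic, and
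deforms it by the $W_{1+\infty}$ symmetries of \cite{JM83,OS86}. Deformation
of a simple solution by symmetries was used in \cite{ABDKS} to prove KP
integrability of topological recursion. What has to be shown in our case is
that the symmetries reach every solution. We deduce this from the classical
fact that rational and elliptic normal curves are cut out by quadrics.

\section{Bilinear equations of the large BKP hierarchy}

The independent variables are $\T=\{T_{\alpha,j}\}$, where $1\le\alpha\le N$
and $j\ge0$. The variables $T_{\alpha,0}=n_\alpha$ are integers. For each of
their values the tau-function is a formal power series in the other variables.
Put
\[
\sigma(\T)=(-1)^{n_1+\dots+n_N},\qquad
\epsilon_\gamma(\T)=(-1)^{n_{\gamma+1}+\dots+n_N},\qquad
\xi_\gamma(\T,z)=T_{\gamma,0}\log z+\sum_{j\ge1}T_{\gamma,j}z^j .
\]
A \emph{point} $a=(\alpha,z_a)$ is a component index together with a formal
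variable $z_a^{-1}$. For $z_a^{-1}=0$ we write $a=\infty_\alpha$. Let $[a]$ be
the vector with entries $T_{\alpha,0}=1$, $T_{\alpha,j}=z_a^{-j}/j$ and zeros
in the other components. The derivative along it is
\[
\nabla_a=\p_{\alpha,0}+D_\alpha(z_a),\qquad
D_\alpha(z)=\sum_{j\ge1}\frac{z^{-j}}{j}\,\p_{\alpha,j}.
\]

With $\Delta=\T-\T'$ and $p=(\gamma,z)$, the $N$-component large BKP hierarchy
\cite{KL98,SZ26} is the relation
\begin{multline}\label{bil}
\sum_{\gamma=1}^N\epsilon_\gamma(\Delta)\res z^{-2}
\Bigl(e^{\xi_\gamma(\Delta,z)}\tau(\T-[p])\tau(\T'+[p])
+e^{-\xi_\gamma(\Delta,z)}\tau(\T+[p])\tau(\T'-[p])\Bigr)\\
=\tfrac12\bigl(1-\sigma(\Delta)\bigr)\,\tau(\T)\tau(\T'),
\end{multline}
where $\res$ is the coefficient of $z^{-1}$. For $N=1$ it is the B-Toda
hierarchy.

For points $a,b$ of components $\alpha,\beta$, set $E_{ab}=z_a^{-1}-z_b^{-1}$
if $\alpha=\beta$ and $E_{ab}=\operatorname{sgn}(\alpha-\beta)$ otherwise.
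Then
\begin{equation}\label{E}
\epsilon_\gamma([a])\,e^{\xi_\gamma([a],z)}=1/E_{pa},
\end{equation}
with the right-hand side expanded in $z_a^{-1}$. Take $\Delta=[a]+[b]+[c]$ in
\eqref{bil}. The first term gives residues at $p=a,b,c$, and the second gives
zero. The result is the Miwa equation
\begin{equation}\label{miwa}
E_{ab}E_{ac}E_{bc}\,\tau\,\tau_{abc}
=E_{ab}\tau_{ab}\tau_c+E_{bc}\tau_{bc}\tau_a+E_{ca}\tau_{ca}\tau_b,
\end{equation}
where $\tau_{ab}=\tau(\T+[a]+[b])$, and so on.

Next we recall the symmetries. Put $z_\pm=z\pm s/2$ and expand the vertex
operator in $s$:
\[
e^{\xi_\gamma(\T,z_+)-\xi_\gamma(\T,z_-)}\,e^{D_\gamma(z_-)-D_\gamma(z_+)}
=\sum_{k\ge0}s^kX_{\gamma,k}(z).
\]
For $\mu=(\mu_1,\dots,\mu_N)\in\CC((z^{-1}))^N$ define
\[
W_k[\mu]=\sum_\gamma\res\mu_\gamma(z)X_{\gamma,k}(z).
\]
If $T_{\alpha,j}$ is given weight $j$, this operator lowers the weight by a
bounded amount, so it acts on formal power series. The next fact is standard
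\cite{JM83,KL98}.

\begin{lemma}\label{sym}
If $\tau$ solves \eqref{bil} with coefficients in $\CC[[\hbar]]$, then so does
$\exp(\hbar^eW_k[\mu])\tau$ for every integer $e\ge1$.
\end{lemma}

\begin{proof}
The operators
\[
\psi_\gamma(z)\tau=\epsilon_\gamma z^{-1}e^{\xi_\gamma}\tau(\T-[p]),\qquad
\psi^*_\gamma(z)\tau=\epsilon_\gamma z^{-1}e^{-\xi_\gamma}\tau(\T+[p])
\]
are free fermions. The left-hand side of \eqref{bil} is
$\sum_\gamma\res(\psi_\gamma\otimes\psi^*_\gamma+\psi^*_\gamma\otimes\psi_\gamma)$
applied to $\tau\otimes\tau$. The vertex operator equals
$1+s:\!\psi_\gamma(z_+)\psi^*_\gamma(z_-)\!:$. Hence $W=W_k[\mu]$ satisfies
$[W,\psi_\gamma]=P_\gamma\psi_\gamma$ and
$[W,\psi^*_\gamma]=-P_\gamma^\dagger\psi^*_\gamma$, where $P_\gamma$ is a
differential operator in $z$ and $P_\gamma^\dagger$ is its formal adjoint.
So $W\otimes1+1\otimes W$ commutes with the operator on the left of
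\eqref{bil}. It commutes with the one on the right because $W$ does not shift
the $n_\alpha$.
\end{proof}

\section{The dispersionless limit}\label{sec:limit}

Let $\bt=\hbar\T$. We call a solution of \eqref{bil} \emph{quasi-classical} if
\begin{equation}\label{ansatz}
\log\tau(\T)=\frac1{\hbar^2}F(\bt,\hbar)+\frac{\sigma(\T)}{2\hbar}G(\bt,\hbar),
\qquad F,G\in\CC[[\bt,\hbar]].
\end{equation}
Its \emph{limit} is the pair $(F^{(0)},G^{(0)})=(F,G)|_{\hbar=0}$. The ansatz
of \cite{Z24} is $G=0$. The term with $G$ lets the even and odd sublattices
differ.

By degree we mean the total degree in $\bt$ and $\hbar$. Relation \eqref{bil}
is not affected by adding to $\log\tau$ an affine function of $\T$ or a
constant multiple of $\sigma(\T)$. We therefore normalize
\begin{equation}\label{norm}
F=Q(\bt)+(\text{degree}\ge3),\qquad G=L(\bt)+(\text{degree}\ge2),
\end{equation}
where $Q$ is a quadratic form and $L$ is a linear form. Then $\tau(\T)$
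contains only non-negative powers of $\hbar$.

Each product in \eqref{miwa} is $\tau_I\tau_J$, where $I\sqcup J=\{a,b,c\}$
and $|I|$ is even. With $\nabla_I=\sum_{i\in I}\nabla_i$, we have
\[
\log(\tau_I\tau_J)=\frac1{\hbar^2}\bigl(e^{\hbar\nabla_I}+e^{\hbar\nabla_J}\bigr)F
+\frac{\sigma}{2\hbar}\bigl(e^{\hbar\nabla_I}-e^{\hbar\nabla_J}\bigr)G .
\]
The terms with negative powers of $\hbar$ are the same for all four products
and cancel. In the remaining equation the $j$-th derivatives of $F$ occur with
the factor $\hbar^{j-2}$, $j\ge2$, and those of $G$ with the factor
$\hbar^{j-1}$, $j\ge1$. We call it the \emph{$\hbar$-Miwa equation}. It holds
identically in $\bt$ for both signs $\sigma$, because a polynomial in the
$n_\alpha$ that vanishes on one parity class is zero. At $\hbar=0$ it gives
the dispersionless equations
\begin{equation}\label{disp}
K_{ab}K_{ac}K_{bc}=A^\sigma_{ab}+A^\sigma_{bc}+A^\sigma_{ca},\qquad
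A^\sigma_{ab}=K_{ab}(g_ag_b)^\sigma,\qquad\sigma=\pm1,
\end{equation}
where
\[
K_{ab}=E_{ab}\,e^{\nabla_a\nabla_bF^{(0)}},\qquad g_a=e^{\nabla_aG^{(0)}}.
\]
For $N=1$, $G=0$ and $c=\infty$ this is the dispersionless B-Toda equation of
\cite{Z24}.

Our non-degeneracy condition is that the uniformization of \cite{SZ26} applies
at $\bt=0$. Namely, we require
\begin{equation}\label{unif}
E_{ab}\,e^{\nabla_a\nabla_bQ}=S(u_a-u_b),\qquad
u_a=u_\alpha(z_a)=\eta_\alpha+c_\alpha z_a^{-1}+\dots,\quad c_\alpha\ne0,
\end{equation}
with formal series $u_\alpha$, in one of the following two ways.
\begin{itemize}
\item[] \emph{Type I.} $S(u)=\tanh u$ and $L=0$. In this type we consider only
solutions with $G=0$. We put $\omega=i\pi$ and $\Gamma=\frac\omega2\ZZ$.
\item[] \emph{Type II.} $S(u)=\theta_1(u|\omega)/\theta_4(u|\omega)$ with
$\operatorname{Im}\omega>0$, and $e^{\nabla_aL}=S(u_a-\eta_*)$ for some
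$\eta_*\in\CC$. We put $\Gamma=\ZZ+\frac\omega2\ZZ$.
\end{itemize}
The function $S$ is odd, its zeros and poles are simple and fill $\Gamma$, and
$S(u+\omega/2)=1/S(u)$. In type II also $S(u+1)=-S(u)$. The points
$\eta_\alpha$ and $\eta_*$ must be distinct modulo $\Gamma$, and any such data
define a pair $(Q,L)$.

The two types correspond to versions I and II of \cite{SZ26}. A solution of
\eqref{disp} with $G^{(0)}=0$ is of type I as soon as
$K_{\infty_\alpha\infty_1}\ne\pm1$ at the origin for all $\alpha$: it is
enough to put $c=\infty_1$ and $\tanh u_a=K_{ac}$. For $N=1$ this is no
restriction.

\section{Gaussian tau-functions}

\begin{lemma}\label{seed}
If $(Q,L)$ is of type I or II, then
$\tau_0(\T)=\exp\bigl(Q(\T)+\frac12\sigma(\T)L(\T)\bigr)$ solves \eqref{bil}.
\end{lemma}

\begin{proof}
Write
$\log S(u-u_\alpha(z))=\log S(u-\eta_\alpha)+\sum_{j\ge1}\frac{z^{-j}}j\Omega_{\alpha,j}(u)$
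and put
\[
\Psi(u)=\prod_\alpha S(u-\eta_\alpha)^{-\Delta_{\alpha,0}}
\exp\Bigl(-\sum_{\alpha}\sum_{j\ge1}\Delta_{\alpha,j}\Omega_{\alpha,j}(u)\Bigr).
\]
This is a power series in the $\Delta_{\alpha,j}$, $j\ge1$, whose coefficients
are meromorphic in $u$ with poles in $\eta_\alpha+\Gamma$. We have
$\Psi(u+\omega/2)=1/\Psi(u)$, and in type II also
$\Psi(u+1)=\sigma(\Delta)\Psi(u)$. Moreover,
\[
\Psi(u_p)=\epsilon_\gamma(\Delta)\,e^{\xi_\gamma(\Delta,z)-\p_\Delta\nabla_pQ},
\qquad
\Psi(\eta_*)=\sigma(\Delta)\,e^{-L(\Delta)},
\]
where $\p_\Delta$ is the derivative along $\Delta$ and the second formula
refers to type II. Indeed, all these expressions are multiplicative in
$\Delta$. For $\Delta=[a]$ we have $\Psi=1/S(u-u_a)$, and the formulas follow
from \eqref{E} and \eqref{unif}. Letting $a,b\to p$ in \eqref{unif} gives
$e^{\nabla_p^2Q}=S'(0)\,du_p/d(z^{-1})$.

With $\sigma=\sigma(\T)$ and $\sigma'=\sigma(\T')$, we have
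\[
\frac{\tau_0(\T\mp[p])\tau_0(\T'\pm[p])}{\tau_0(\T)\tau_0(\T')}
=C\exp\Bigl(\nabla_p^2Q\mp\p_\Delta\nabla_pQ
\pm\tfrac12(\sigma-\sigma')\nabla_pL\Bigr),
\]
where $C=e^{-\sigma L(\T)-\sigma'L(\T')}$. Since \eqref{bil} is symmetric in
$\T,\T'$, we may assume $\sigma=-1$ when $\sigma\ne\sigma'$. The left-hand
side of \eqref{bil}, divided by $\tau_0(\T)\tau_0(\T')$, is then
\begin{equation}\label{ressum}
C\,S'(0)\sum_\gamma\Res_{u=\eta_\gamma}\bigl(H+H^{-1}\bigr)\,du .
\end{equation}
Here $H=\Psi/S(u-\eta_*)$ in type II with $\sigma\ne\sigma'$, and $H=\Psi$
otherwise. In all cases $H+H^{-1}$ is $\Gamma$-periodic.

In type II with $\sigma=\sigma'$ there are no other poles, so \eqref{ressum}
vanishes. In type II with $\sigma\ne\sigma'$ we have $C=e^{L(\Delta)}$, and
there is one more pole, at $\eta_*$, with residue $-e^{-L(\Delta)}/S'(0)$. So
\eqref{ressum} equals $1$. In type I we have $C=S'(0)=1$. The function
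$H+H^{-1}$ tends to $2$ as $\operatorname{Re}u\to+\infty$ and to
$2\sigma(\Delta)$ as $\operatorname{Re}u\to-\infty$. Integration around a
strip of height $\pi/2$ gives $\frac12(1-\sigma(\Delta))$.
\end{proof}

These solutions can be viewed as algebro-geometric ones (cf.\ \cite{ASM}) for
which the Prym variety is a point. For $N=1$ and $\tanh u(z)=z^{-1}$ one
recovers the solution $\exp(\frac12\sum jT_j^2)$ of \cite{PZ23}.

For $\tau_0$ the $\hbar$-Miwa equation coincides with \eqref{disp}. Hence
\eqref{disp} holds identically in $u_a,u_b,u_c,\eta_*,\omega$ when
$K_{ab}=S(u_a-u_b)$ and $g_a=S(u_a-\eta_*)$. Identities of this kind are
known as elliptic versions of Schur's Pfaffian formula \cite{Okada}.

\section{The linearized equations}\label{sec:lin}

Fix $(Q,L)$ of type I or II. For a variation $(\phi,\chi)$ of this pair, put
$\lambda_{ab}=\nabla_a\nabla_b\phi$ and $\lambda_{a*}=\nabla_a\chi$. In type I
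we take $\chi=0$. The linearization of \eqref{disp} at $(Q,L)$ is
\begin{equation}\label{lin}
\sum_{\rm cyc}\Bigl((\Pi-A^\sigma_{ab})\lambda_{ab}
-\sigma A^\sigma_{ab}(\lambda_{a*}+\lambda_{b*})\Bigr)=0,\qquad
\Pi=K_{ab}K_{ac}K_{bc},
\end{equation}
where the sum is over cyclic permutations of $a,b,c$. The coefficients do not
depend on $\bt$. We say that $(\phi,\chi)$ has degree $k$ if $\phi$ and $\chi$
are homogeneous in $\bt$ of degrees $k$ and $k-1$.

The function $\ell=S'/S$ is odd, has simple poles on $\Gamma$, and changes
sign under $u\to u+\omega/2$. In type II it has period $1$, and its only zero
modulo $\Gamma$ is a simple zero at $1/2$. Define functions $v_{\alpha,j}$ and
a linear form $y$ by
\[
\ell(u-u_\alpha(z))=v_{\alpha,0}(u)+\sum_{j\ge1}\frac{z^{-j}}jv_{\alpha,j}(u),
\qquad
y(\bt,u)=\sum_{\alpha}\sum_{j\ge0}t_{\alpha,j}v_{\alpha,j}(u).
\]
The only pole of $v_{\alpha,j}$ modulo $\Gamma$ is at $\eta_\alpha$, and its
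order is $j+1$. Put $v_*=\ell(u-\eta_*)$ in type II and $v_*=0$ in type I. Let
$V$ be the span of the $v_{\alpha,j}$, let $V^k$ be the span of their $k$-fold
products, and let
\[
U_0=\CC,\qquad U_k=V^k+v_*V^{k-1}\quad(k\ge1).
\]
To a linear functional $\Lambda\in U_k^*$ we attach the pair
\[
\phi_\Lambda=\frac{\Lambda(y^k)}{k!},\qquad
\chi_\Lambda=\frac{\Lambda(v_*y^{k-1})}{(k-1)!},
\]
with $\chi_\Lambda=0$ for $k=0$. This pair determines $\Lambda$.

\begin{proposition}\label{complete}
The solutions of \eqref{lin} of degree $k$ are exactly the pairs
$(\phi_\Lambda,\chi_\Lambda)$ with $\Lambda\in U_k^*$.
\end{proposition}

\begin{proof}
For $k\le1$ there are no equations, and the claim follows from the linear
independence of the $v_{\alpha,j}$ and, in type II, $v_*$.

\emph{Step 1: the pairs $(\phi_\Lambda,\chi_\Lambda)$ for $k=2$.}
Put $Z=(\log\theta_1\theta_4)'$ in type II and $Z=2\coth2u$ in type I. Let
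$m=\ell'+\ell Z$. In type I, $m=0$. In type II the heat equation gives
$m=4\pi i\,\p_\omega\log S$, which is regular at $u=0$. Write $u_*=\eta_*$,
$\ell_{ij}=\ell(u_i-u_j)$ and $m_{ij}=m(u_i-u_j)$. Then
\begin{equation}\label{prod}
\ell(u-u_i)\,\ell(u-u_j)=\ell_{ij}\bigl(Z(u-u_i)-Z(u-u_j)\bigr)+m_{ij},
\end{equation}
since the two sides are $\Gamma$-periodic, have the same poles and residues,
are bounded away from the poles, and have the same constant term at $u=u_i$.

In type II, the constant $1$ and the Taylor coefficients in $z_a^{-1}$ of the
series $Z(u-u_a)-Z(u-\eta_*)$ are linearly independent. By \eqref{prod} their
span contains $U_2$. A functional on this span is given by its values $\rho$
on $1$ and $x_a$ on these series. Hence the pairs
$(\phi_\Lambda,\chi_\Lambda)$ are exactly those for which
\begin{equation}\label{param}
\lambda_{ij}=\ell_{ij}(x_i-x_j)+\rho\,m_{ij},\qquad x_*=0,
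\end{equation}
with a constant $\rho$ and power series $x_a=x_\alpha(z_a)$ in $z_a^{-1}$. In
type I we use $\eta_1$ in place of $\eta_*$ and get
$\lambda_{ab}=\ell_{ab}(x_a-x_b)$ in the same way.

Expression \eqref{param} satisfies \eqref{lin} for any values of
$x_a,x_b,x_c,\rho$. To see this, differentiate the identity \eqref{disp} with
respect to $u_a,u_b,u_c$ and, in type II, $\omega$.

\emph{Step 2: every solution of degree $2$ has this form.}
In type I,
\[
\Pi-K_{ab}=K_{bc}+K_{ca}
=-\frac{1}{\ell_{ab}\cosh(u_a-u_b)\cosh(u_b-u_c)\cosh(u_c-u_a)},
\]
so \eqref{lin} says that $\sum_{\rm cyc}\lambda_{ab}/\ell_{ab}=0$. It is
enough to put $c=\infty_1$ and $x_a=\lambda_{ac}/\ell_{ac}$.

In type II we work in the fraction field of the ring of power series in
$z_a^{-1},z_b^{-1},z_c^{-1}$. Put
\[
\tilde\lambda_{ab}=\lambda_{ab}
-\ell_{ab}\Bigl(\frac{\lambda_{a*}}{\ell_{a*}}-\frac{\lambda_{b*}}{\ell_{b*}}\Bigr),
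\]
and define $\tilde m_{ab}$ from $m$ in the same way. By Step 1, both
$\tilde\lambda$ and $\tilde m$ satisfy the two equations
\[
\sum_{\rm cyc}(\Pi-A^\sigma_{ab})\tilde\lambda_{ab}=0,\qquad\sigma=\pm1 .
\]
The two rows of coefficients have the same sum $2\Pi\ne0$. They are different,
because $g_ag_b\ne\pm1$. So they are linearly independent, and the space of
solutions is one-dimensional.

Next, $\tilde m_{ab}\ne0$. Indeed, $m/\ell=Z+\ell'/\ell$ has a pole at $1/2$,
so the meromorphic function $\tilde m_{ab}/\ell_{ab}$ has a pole along
$u_a-u_b=1/2$. It follows that
\[
\tilde\lambda_{ab}/\tilde m_{ab}=\tilde\lambda_{bc}/\tilde m_{bc}
=\tilde\lambda_{ca}/\tilde m_{ca}.
\]
The common value depends on none of the three variables and on none of the
component indices, so it is a constant $\rho$. Thus \eqref{param} holds with
$x_a=(\lambda_{a*}-\rho m_{a*})/\ell_{a*}$. When $a,b$ lie in the same
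component, $x_a-x_b=(\lambda_{ab}-\rho m_{ab})/\ell_{ab}$ is a power series.
So $x_a$ has no pole at $z_a=\infty$.

\emph{Step 3: $k\ge3$.}
We use the theorem of Castelnuovo, Mumford, Saint-Donat and Fujita (see
\cite[Theorem 4.a.1]{Green}). It states that if $\mathcal N$ is a line bundle
of degree at least $2\mathsf g+2$ on a smooth projective curve of genus
$\mathsf g$, then the map
$\Sym H^0(\mathcal N)\to\bigoplus_kH^0(\mathcal N^k)$ is onto, and its kernel
is generated in degree $2$.

Let $V_M$ be the span of the $v_{\alpha,j}$ with $j<M$. It has dimension $MN$.
In type II it consists of all functions with the periodicity of $\ell$ and
with poles of order at most $M$ at the $\eta_\alpha$. These are all the
sections of a line bundle of degree $MN$ on $\CC/\Gamma$. In type I it is the
space of polynomials in $e^{4u}$ of degree less than $MN$, multiplied by
$e^{2u}\prod_\alpha(e^{4u}-e^{4\eta_\alpha})^{-M}$. So the theorem applies for
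all large $M$. Therefore the kernel of $\Sym V\to\bigoplus_kV^k$ is generated
by quadrics. In type II, moreover, $V^2$ consists of all $\Gamma$-periodic
meromorphic functions with poles only at the $\eta_\alpha$.

Identify $v_{\alpha,j}$ with $\p_{\alpha,j}$, and write $\p_v$ for the
derivative corresponding to $v\in V$. A homogeneous series of degree $k$ then
becomes a functional on $\Sym^kV$, and $\phi_\Lambda$ becomes the pull-back of
$\Lambda$. A pair of degree $k$ solves \eqref{lin} if and only if all its
derivatives of order $k-2$ do. By Step 1, every pair
$(\phi_\Lambda,\chi_\Lambda)$ is thus a solution.

Conversely, let $(\phi,\chi)$ be a solution. By Step 2, $\phi$ annihilates the
product of any quadratic relation with any monomial of degree $k-2$. So $\phi$
factors through $V^k$. This settles type I. In type II we extend the resulting
functional to $U_k$ and subtract the corresponding solution, so that we may
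assume $\phi=0$. If $v\in V$ vanishes at $\eta_*$, then $v_*v\in V^2$, and
Step 2 shows that $\p_v\chi=0$. Hence $\chi$ is a multiple of
$y(\bt,\eta_*)^{k-1}$. The pair $(0,\chi)$ then corresponds to a multiple of
the functional $\Res_{u=\eta_*}$.
\end{proof}

\begin{lemma}\label{resrep}
For every $\Lambda\in U_k^*$ there is $\mu\in\CC((z^{-1}))^N$ such that
\[
\Lambda(h)=\sum_\gamma\res\mu_\gamma(z)\,(-u_\gamma'(z))^k\,h(u_\gamma(z)),
\qquad h\in U_k.
\]
\end{lemma}

\begin{proof}
Suppose that $h\in U_k$ vanishes to second order at all the $\eta_\gamma$. In
type II, $h^2$ is an elliptic function with at most a double pole and at least
four zeros. In type I, $h$ is entire and bounded. In both cases $h=0$. So the
expansions $h(u_\gamma(z))$ embed $U_k$ into $\CC((z^{-1}))^N$, and the image
meets $z^{-2}\CC[[z^{-1}]]^N$ only in zero. Extend $\Lambda$ to a functional
that vanishes on the latter subspace. Such a functional is the residue pairing
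with $N$ Laurent series. It remains to divide these series by
$(-u'_\gamma)^k$.
\end{proof}

We fix one $\mu$ for each $\Lambda$, with $\mu=0$ for $\Lambda=0$, and write
$W[\Lambda]=W_k[\mu]$.

\section{Reconstruction of the tau-function}

\subsection{The large BKP hierarchy}

For $d\ge3$ and $0\le r\le d$, the \emph{$(d,r)$-component} of $(F,G)$ is the
part of degree $k=d-r$, in the sense of Section~\ref{sec:lin}, of the
coefficient of $\hbar^r$ in $(F,G)$. We order the indices $(d,r)$
lexicographically.

\begin{lemma}\label{flow}
Let $\tau$ be quasi-classical with the given $(Q,L)$, and let
$\Lambda\in U_{d-r}^*$. Then $\exp(\hbar^{d-2}W[\Lambda])\tau$ is
quasi-classical with the same $(Q,L)$. Its $(d,r)$-component differs from that
of $\tau$ by $(\phi_\Lambda,\chi_\Lambda)$, and the earlier components are
unchanged. The condition $G=0$ is preserved. If $r$ is even, so is the
condition that $F$ and $G$ are even in $\hbar$.
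\end{lemma}

\begin{proof}
Put $k=d-r$ and $\mathcal F^\pm=F\pm\frac\hbar2G$. Replace $s$ by $\hbar s$,
so that now $z_\pm=z\pm\hbar s/2$. The vertex operator multiplies
$e^{\mathcal F/\hbar^2}$ by
\[
\Phi_\gamma[\mathcal F]=\exp\Bigl(
\frac{\xi_\gamma(\bt,z_+)-\xi_\gamma(\bt,z_-)}{\hbar}
+\frac{e^{\hbar(D_\gamma(z_-)-D_\gamma(z_+))}-1}{\hbar^2}\,\mathcal F\Bigr).
\]
The exponent is divisible by $s$. It depends on $\hbar$ explicitly only
through non-negative even powers, and it equals
$s\,\p_z(\xi_\gamma-D_\gamma(z)\mathcal F)+O(\hbar^2)$. The equation
$\p_\nu\tau=\hbar^{d-2}W[\Lambda]\tau$ becomes, on the two sublattices,
\begin{equation}\label{ode}
\p_\nu\mathcal F^\pm=\hbar^r\sum_\gamma\res\mu_\gamma(z)\,
[s^k]\,\Phi_\gamma[\mathcal F^\pm],
\end{equation}
where $[s^k]$ denotes the coefficient of $s^k$.

Give $s$ degree $-1$. The first term of the exponent has degree $0$, and the
part of $\mathcal F$ of degree $e+2$ contributes terms of degree $e$. Hence
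the right-hand side of \eqref{ode} starts in degree $d$. Its part of degree
$d+e$ involves only the parts of $\mathcal F^\pm$ of degree at most
$e+2<d+e$. So \eqref{ode} has a unique solution, and in each degree this
solution is polynomial in $\nu$. At $\nu=1$ it gives the logarithm of
$\exp(\hbar^{d-2}W[\Lambda])\tau$, which solves \eqref{bil} by
Lemma~\ref{sym}.

Both $\mathcal F^+$ and $\mathcal F^-$ obey the same equation. So the
conditions $\mathcal F^+\equiv\mathcal F^-\pmod\hbar$ and
$\mathcal F^+=\mathcal F^-$ persist. For even $r$, the condition
$\mathcal F^-(\hbar)=\mathcal F^+(-\hbar)$ persists too.

The change in degree $d$ is the right-hand side of \eqref{ode} evaluated on
$Q\pm\frac\hbar2L$. We have
\[
\p_z\bigl(\xi_\gamma(\bt,z)-D_\gamma(z)Q\bigr)=-u_\gamma'(z)\,y(\bt,u_\gamma(z)),
\qquad
\p_zD_\gamma(z)L=u'_\gamma(z)\,v_*(u_\gamma(z)).
\]
The first formula is linear in $\bt$, and at $\bt=[a]$ it is the logarithmic
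derivative of \eqref{unif}. The second follows from the definition of $L$.
Thus
\[
\Phi_\gamma\bigl[Q\pm\tfrac\hbar2L\bigr]
=\exp\bigl(-s\,u_\gamma'\,(y\pm\tfrac\hbar2v_*)+O(\hbar^2)\bigr).
\]
By Lemma~\ref{resrep}, the change in degree $d$ is
$\hbar^r\bigl(\phi_\Lambda\pm\frac\hbar2\chi_\Lambda+O(\hbar^2)\bigr)$.
\end{proof}

\begin{lemma}\label{diff}
Suppose that two pairs \eqref{norm} with the same $(Q,L)$ solve the
$\hbar$-Miwa equation, and let $(d,r)$ be the first index at which their
components differ. Then the difference of these components solves \eqref{lin}.
The same holds, with $r=0$, for two solutions of \eqref{disp}.
\end{lemma}

\begin{proof}
Subtract the two equations and take the terms of degree $d-2$. Terms that are
nonlinear in the difference have degree at least $2(d-2)>d-2$. So we obtain
the linearization at $(Q,L)$, applied to the lowest-degree part of the
difference. The coefficient of $\hbar^r$ in it is \eqref{lin}, since all
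higher derivatives come with positive powers of $\hbar$.
\end{proof}

\begin{theorem}\label{main}
Let $N\ge1$ and let $(Q,L)$ be of type I or II.
\begin{itemize}
\item[(i)] Every formal solution $F^{(0)}=Q+\dots$, $G^{(0)}=L+\dots$ of
\eqref{disp} is the limit of a quasi-classical tau-function of the large BKP
hierarchy for which $F$ and $G$ are even in $\hbar$.
\item[(ii)] The formula
\begin{equation}\label{product}
\tau=\Bigl(\prod_{d\ge3,\ 0\le r\le d}
\exp\bigl(\hbar^{d-2}W[\Lambda_{d,r}]\bigr)\Bigr)\tau_0,
\end{equation}
in which later factors stand to the left, gives a bijection between sequences
$\Lambda_{d,r}\in U^*_{d-r}$ and quasi-classical tau-functions with the given
$(Q,L)$. The limit of $\tau$ depends only on the $\Lambda_{d,0}$ and
determines them.
\end{itemize}
In type I it is understood that $G^{(0)}=0$ and $G=0$.
\end{theorem}

\begin{proof}
The product converges in powers of $\hbar$. By Lemmas~\ref{seed} and
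\ref{flow} it is a quasi-classical tau-function. If two sequences first differ
at $(d,r)$, then the $(d,r)$-components of the two products differ.

Let a quasi-classical $\tau$ be given. Suppose that the factors before $(d,r)$
have been chosen so that the partial product agrees with $\tau$ in all earlier
components. By Lemma~\ref{diff} and Proposition~\ref{complete}, the
discrepancy in the $(d,r)$-component is $(\phi_\Lambda,\chi_\Lambda)$ for some
$\Lambda\in U_{d-r}^*$. By Lemma~\ref{flow}, the choice
$\Lambda_{d,r}=\Lambda$ removes it. So \eqref{product} is a bijection.

Equation \eqref{ode} shows that the factors with $r\ge1$ do not change the
limit. It also shows that the action of a factor with $r=0$ on the limit
depends only on the limit. Together with Lemma~\ref{flow}, this proves the
last claim of (ii).

For (i), put $\Lambda_{d,r}=0$ for $r\ge1$. Choose
$\Lambda_{3,0},\Lambda_{4,0},\dots$ by the same induction, now comparing the
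limit of the partial product with $(F^{(0)},G^{(0)})$. Both solve
\eqref{disp}, so Lemma~\ref{diff} applies. Evenness in $\hbar$ follows from
Lemma~\ref{flow}.
\end{proof}

\subsection{The DKP hierarchy}

The $N$-component DKP hierarchy is the part of \eqref{bil} with
$\sigma(\T)=\sigma(\T')=-1$. It involves $\tau$ only on the sublattice
$\sigma=1$, and its quasi-classical solutions have the form
$\tau=e^{F/\hbar^2}$.

Let $q$ be a fourth point. The choices $\Delta=[a]+[b]+[c]\pm[q]$ give two
four-term equations. Their $\hbar$-forms have the structure described in
Section~\ref{sec:limit}, and their limits are
\begin{equation}\label{ddkp}
\begin{aligned}
K_{ab}K_{ac}K_{bc}&=K_{ab}K_{aq}K_{bq}+K_{bc}K_{bq}K_{cq}+K_{ca}K_{cq}K_{aq},\\
K_{ab}K_{ac}K_{bc}K_{aq}K_{bq}K_{cq}&=K_{ab}K_{cq}+K_{bc}K_{aq}+K_{ca}K_{bq}.
\end{aligned}
\end{equation}
These are equations \eqref{disp} with $g_a$ replaced by $K_{aq}$. In
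particular, they hold for every solution of the elliptic equation
$K_{ab}=S(u_a-u_b)$ of \cite{SZ26}, in which $u_a$ and $\omega$ depend on
$\bt$.

\begin{theorem}\label{dkp}
Let $Q$ satisfy \eqref{unif} with $S=\theta_1/\theta_4$. Every formal solution
$F^{(0)}=Q+\dots$ of \eqref{ddkp} is the limit of a quasi-classical
tau-function of the $N$-component DKP hierarchy with $F$ even in $\hbar$.
Statement (ii) of Theorem~\ref{main} holds with $\tau_0=e^Q$ and $U_k=V^k$.
\end{theorem}

\begin{proof}
Choose any admissible $\eta_*$. On the even sublattice, the function of
Lemma~\ref{seed} differs from $e^Q$ by the exponential of a linear form. So
$e^Q$ solves the DKP hierarchy. Lemmas~\ref{sym}, \ref{resrep}, \ref{flow} and
\ref{diff} hold with the same proofs if we put $L=G=v_*=0$ and use the
four-term equations above. It remains to show that every solution $\phi$ of
degree $k$ of the linearized equations \eqref{ddkp} equals $\phi_\Lambda$ for
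some $\Lambda\in(V^k)^*$.

Let $k=2$ and take $q=\infty_1$. The linearized equations are \eqref{lin} with
$\eta_*=\eta_1$ and $\lambda_{a*}=\nabla_a\nabla_q\phi$. Step 2 of
Proposition~\ref{complete} for type II applies without change. It gives
\eqref{param} with $x_{\infty_1}=0$. The constant $1$ and the nonzero Taylor
coefficients of the series $Z(u-u_a)-Z(u-\eta_1)$ form a basis of $V^2$. So
$\phi=\phi_\Lambda$ by \eqref{prod}. For $k\ge3$ the claim follows as in
Step 3, because the relations in $\Sym V$ are generated by quadrics. The proof
of Theorem~\ref{main} now applies.
\end{proof}

The Pfaff-Toda hierarchy with $N$ components is a form of the DKP hierarchy
with $2N$ components \cite{SZ25}, so it is covered too.

\section{The Cauchy problem for the B-Toda hierarchy}

Now let $N=1$. We drop the component index and write $F_{ij}=\p_i\p_jF$ and
$G_j=\p_jG$. Let $\mathcal A$ be the algebra of smooth complex functions of
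$t_0$ on an interval, or of holomorphic functions in a domain, or
$\CC[[t_0]]$. We look for $F,G\in\mathcal A[[t_1,t_2,\dots,\hbar]]$, without
imposing \eqref{norm}.

Substitute \eqref{ansatz} into \eqref{bil} with $\hbar\T'=\bt$ and $\Delta$
fixed. Divide by $\tau(\T)\tau(\T')$ and, if $\Delta_0$ is even, also by
$e^{-2\sigma G/\hbar}$. No negative powers of $\hbar$ remain. Expanding in
$\Delta_1,\Delta_2,\dots$, we obtain a set of differential equations, which we
call the \emph{$\hbar$-B-Toda hierarchy}. Each of them is an element of
$\mathcal J[[\hbar]]$. Here $\mathcal J$ is the ring of polynomials in
$e^{\pm F_{00}}$, $e^{\pm G_0}$, the derivatives of $F$ of order at least $2$,
and the derivatives of $G$ of order at least $1$. As in
Section~\ref{sec:limit}, every quasi-classical tau-function satisfies these
equations.

The set of equations has two evident symmetries. The change $G\to-G$ exchanges
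the two values of $\sigma$. The change $\hbar\to-\hbar$ is compensated by
$\sigma\to-\sigma$ and $\Delta\to-\Delta$, which exchanges the two terms on
the left of \eqref{bil}.

\begin{theorem}\label{cauchy}
For arbitrary $f_0,f_1,f_2,\ldots\in\mathcal A[[\hbar]]$ and
$\varphi\in\mathcal A[[t_1,\hbar]]$, the $\hbar$-B-Toda hierarchy has a unique
solution such that
\[
F\big|_{t_1=t_2=\dots=0}=f_0,\qquad
\p_jF\big|_{t_1=t_2=\dots=0}=f_j\ \ (j\ge1),\qquad
G\big|_{t_2=t_3=\dots=0}=\varphi .
\]
If $\varphi=0$, then $G=0$. If the data are even in $\hbar$, so is the
solution. Every solution of \eqref{disp} with coefficients in $\mathcal A$ is
the limit of a solution of the $\hbar$-B-Toda hierarchy.
\end{theorem}

\begin{proof}
Call $\p_0^i\p_jF$ and $\p_0^i\p_1^jG$ the \emph{Cauchy derivatives}. At
$t_1=t_2=\dots=0$ they are given by the data. Let
$\mathcal D\subset\mathcal J$ be the subring generated by the Cauchy
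derivatives that belong to $\mathcal J$, together with $R^{\pm1}$ and
$g^{\pm1}$, where $R=e^{F_{00}}$ and $g=e^{G_0}$.

\emph{Step 1: elimination.}
Consider first $\hbar=0$. Put $c=\infty$ and $\kappa_a=K_{a\infty}$. Then
\eqref{disp} becomes
\begin{equation}\label{one}
K_{ab}\bigl((g_ag_b)^\sigma-\kappa_a\kappa_b\bigr)
=g^\sigma(\kappa_ag_a^\sigma-\kappa_bg_b^\sigma).
\end{equation}
The coefficient of $z_b^{-1}$ gives
\[
z_a-\p_1\nabla_aF-\sigma G_1
=R\,\bigl(g^\sigma\kappa_a^{-1}-g^{-\sigma}\kappa_a\bigr)g_a^{-\sigma}.
\]
Subtracting these relations for the two signs, we get
\begin{equation}\label{curve}
g_a^2-g^2+\kappa_a^2(1-g^2g_a^2)=2R^{-1}G_1\,\kappa_a\,g\,g_a .
\end{equation}
For $l\ge2$, the coefficient of $z_a^{-l}$ in \eqref{curve} expresses
$2g^2G_l/l$ through $G_1,\dots,G_{l-1}$ and elements of $\mathcal D$. Next,
\eqref{one} with $\sigma=1$ gives $e^{\nabla_a\nabla_bF}$ as a series with
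constant term $R$, and its logarithm gives the $F_{ij}$. Thus all $G_l$ and
all $F_{ij}$ are equal to certain elements of $\mathcal D$.

The $\hbar$-Miwa equation adds to \eqref{one} a series with coefficients in
$\hbar\mathcal J[[\hbar]]$. This series is antisymmetric in $a,b$ and so is
divisible by $E_{ab}$. Hence the same expressions for $G_l$ and $F_{ij}$ hold
for every solution of the hierarchy, up to terms in $\hbar\mathcal J[[\hbar]]$
that do not depend on the solution.

The ring $\mathcal D$ is closed under $\p_0$. Using the expressions for
$F_{1j}$, we see that up to such terms it is closed under $\p_1$. Using those
for $F_{lj}$ and $G_l$, we then see the same for every $\p_l$. So each
derivative $J\in\mathcal J$ equals an element of $\mathcal D$ plus an element
of $\hbar\mathcal J[[\hbar]]$. Iterating, we find
$\pi(J)\in\mathcal D[[\hbar]]$ such that $J=\pi(J)$ for every solution. For
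Cauchy derivatives we take $\pi(J)=J$.

This proves uniqueness. At $\hbar=0$ it also proves that a solution of
\eqref{disp} is determined by its Cauchy data.

\emph{Step 2: the Cauchy derivatives of type II solutions are unconstrained.}
We claim that, for limits of type II tau-functions, the values at the origin
of any finite set of Cauchy derivatives in $\mathcal D$ fill a set with
non-empty interior.

Write $\eta=\eta_1$. The series $\kappa_a=S(u_a-\eta)$ can be any series
$Rz_a^{-1}+\dots$ with $R\ne0$. So the $F_{0j}$ are arbitrary. Further,
$g=S(\eta-\eta_*)$ and $G_1/R=\ell(\eta-\eta_*)/S'(0)$. The differential
equation of the elliptic sine gives
\[
(G_1/R)^2=g^2+g^{-2}-\mathsf k-\mathsf k^{-1},\qquad
\mathsf k=\theta_2^2(0|\omega)/\theta_3^2(0|\omega).
\]
Since $\mathsf k$ is not constant, the pair $(g,G_1/R)$ covers an open set as
$\eta_*$ and $\omega$ vary. We may assume that $\eta_*\ne\eta+1/2$ modulo
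$\Gamma$.

Let $k\ge3$. By Lemma~\ref{flow}, the factor with $\Lambda_{k,0}$ in
\eqref{product} shifts the Cauchy derivatives of $F^{(0)}$ of order $k$ and of
$G^{(0)}$ of order $k-1$ by the values of $\Lambda_{k,0}$ on
\[
v_0^{k-1}v_j\quad(j\ge0),\qquad v_*v_0^{k-1-i}v_1^i\quad(0\le i\le k-1).
\]
It does not change the lower derivatives at the origin. These functions are
linearly independent. Indeed, at $u=\eta+1/2$ the function $v_0$ has a simple
zero, while $v_1$ and $v_*$ are finite and nonzero. So the functions of the
second group with $i\ge1$ vanish there to the distinct orders $k-1-i<k-1$. The
remaining ones are $v_0^{k-1}$ times the independent functions $v_j$ and
$v_*$, and they vanish there to order at least $k-1$. Hence the higher Cauchy
derivatives can be prescribed at will, order by order. This proves the claim.

\emph{Step 3: existence.}
Given the data, define $F$ and $G$ by their Taylor series in $t_1,t_2,\dots$,
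with coefficients obtained by evaluating the $\pi(J)$ on the data. This pair
has the required Cauchy data. Substitute it into any equation of the
hierarchy. Each Taylor coefficient of the result is the value on the data of a
series $\mathcal E\in\mathcal D[[\hbar]]$, which itself does not depend on the
data.

For the data of a type II tau-function, this construction returns its own pair
$(F,G)$, by Step 1. So $\mathcal E$ vanishes on these data. If
$\mathcal E\ne0$, its lowest nonzero coefficient in $\hbar$ therefore vanishes
on the limits of all type II tau-functions. This coefficient is an entire
function of finitely many Cauchy derivatives. By Step 2 it vanishes
identically, a contradiction. Hence $\mathcal E=0$, and $(F,G)$ is a solution.

The statements about $\varphi=0$ and about even data follow from uniqueness
and the symmetries $G\to-G$ and $\hbar\to-\hbar$. Finally, given a solution of
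\eqref{disp}, take its Cauchy data as $f_j$ and $\varphi$. The limit of the
resulting solution satisfies \eqref{disp} with the same data, so it is the
given solution.
\end{proof}

The two simplest equations obtained in Step 1 at $\hbar=0$ are
\[
F_{02}-2F_{11}-F_{01}^2=G_1^2-2e^{2F_{00}}\cosh2G_0,\qquad
G_2=2F_{01}G_1+2e^{2F_{00}}\sinh2G_0 .
\]
For $G=0$ the first one is the equation that makes the curve rational in
\cite{Z24}. In general the modulus of the curve is given by
$\mathsf k+\mathsf k^{-1}=2\cosh2G_0-e^{-2F_{00}}G_1^2$. Since $\varphi$ is
arbitrary, this quantity may pass through the degenerate values $\pm2$ as
$t_0$ varies. By Theorem~\ref{cauchy}, all orders of the expansion stay
regular at such points.

\section{Conclusion}

We have shown that the dispersionless equations of \cite{Z24,SZ26} describe
exactly the limits of quasi-classical tau-functions. For the B-Toda hierarchy
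this holds without any genericity assumption. For the multi-component large
BKP and DKP hierarchies it holds whenever the uniformization applies at one
point. In these cases formula \eqref{product} gives all tau-functions with a
prescribed limit.

In particular, the coincidence of the dispersionless B-Toda and C-Toda
equations found in \cite{Z24} becomes a statement about solutions. Every
formal solution of these equations, including the Taylor series of the
functions attached to reflection-symmetric domains in \cite{TZ22,Z26}, is the
limit of a B-Toda tau-function. Theorem~\ref{cauchy} also places versions I
and II in one family. Its members are labelled by the functions $f_j$ and one
function $\varphi$ of two variables, and version I is the case $\varphi=0$.

Two questions remain open. For $N>1$ we have not treated pairs $(Q,L)$ outside
types I and II, nor solutions with $G\ne0$ at a point of type I. We also do
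not know for which data the series constructed here are asymptotic to
tau-functions that are analytic in the times.

\begin{thebibliography}{99}

\bibitem{KZ22} I. Krichever and A. Zabrodin, \emph{Toda lattice with
constraint of type B}, Physica D \textbf{453} (2023) 133827.

\bibitem{PZ23} V. Prokofev and A. Zabrodin, \emph{Tau-function of the B-Toda
hierarchy}, Theor. Math. Phys. \textbf{217} (2023) 1673--1688.

\bibitem{JM83} M. Jimbo and T. Miwa, \emph{Solitons and infinite dimensional
Lie algebras}, Publ. RIMS \textbf{19} (1983) 943--1001.

\bibitem{KL98} V. Kac and J. van de Leur, \emph{The geometry of spinors and
the multicomponent BKP and DKP hierarchies}, CRM Proc. Lecture Notes
\textbf{14} (1998) 159--202.

\bibitem{TT95} K. Takasaki and T. Takebe, \emph{Integrable hierarchies and
dispersionless limit}, Rev. Math. Phys. \textbf{7} (1995) 743--808.

\bibitem{Z24} A. Zabrodin, \emph{Dispersionless limit of the B-Toda
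hierarchy}, arXiv:2401.05919.

\bibitem{Takasaki07} K. Takasaki, \emph{Differential Fay identities and
auxiliary linear problem of integrable hierarchies}, arXiv:0710.5356.

\bibitem{AZ14} V. Akhmedova and A. Zabrodin, \emph{Dispersionless DKP
hierarchy and elliptic L\"owner equation}, J. Phys. A \textbf{47} (2014)
392001.

\bibitem{TZ22} T. Takebe and A. Zabrodin, \emph{Dispersionless version of the
constrained Toda hierarchy and symmetric radial L\"owner equation}, Lett.
Math. Phys. \textbf{112} (2022) 105.

\bibitem{SZ26} A. Savchenko and A. Zabrodin, \emph{Integrable hierarchies with
zero dispersion and elliptic curves}, arXiv:2606.01354.

\bibitem{Z26} A. Zabrodin, \emph{Integrable hierarchies of BKP type, conformal
maps and inverse problem of potential theory}, arXiv:2612.45472.

\bibitem{TT09} K. Takasaki and T. Takebe, \emph{$\hbar$-expansion of KP
hierarchy: recursive construction of solutions}, arXiv:0912.4867.

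\bibitem{TT11} K. Takasaki and T. Takebe, \emph{An $\hbar$-expansion of the
Toda hierarchy: a recursive construction of solutions}, arXiv:1112.0601.

\bibitem{NZ16} S. Natanzon and A. Zabrodin, \emph{Formal solutions to the KP
hierarchy}, J. Phys. A \textbf{49} (2016) 145206.

\bibitem{Z26a} A. Zabrodin, \emph{Toda chain solves large BKP},
arXiv:2610.28492.

\bibitem{OS86} A. Orlov and E. Schulman, \emph{Additional symmetries for
integrable equations and conformal algebra representation}, Lett. Math. Phys.
\textbf{12} (1986) 171--179.

\bibitem{ABDKS} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and
S. Shadrin, \emph{Any topological recursion on a rational spectral curve is KP
integrable}, arXiv:2406.07391.

\bibitem{ASM} M. Adler, T. Shiota and P. van Moerbeke, \emph{Pfaff
$\tau$-functions}, Math. Ann. \textbf{322} (2002) 423--476.

\bibitem{Okada} S. Okada, \emph{An elliptic generalization of Schur's Pfaffian
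identity}, Adv. Math. \textbf{204} (2006) 530--538.

\bibitem{Green} M. Green, \emph{Koszul cohomology and the geometry of
projective varieties}, J. Differential Geom. \textbf{19} (1984) 125--171.

\bibitem{SZ25} A. Savchenko and A. Zabrodin, \emph{Dispersionless version of
multi-component Pfaff-Toda hierarchy}, arXiv:2512.22357.

\end{thebibliography}

\end{document}
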